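\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\ZK}{{\mathbb Z}_K}
\newcommand{\Qb}{\overline{\mathbb Q}_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\ty}{\mathbf t}
\newcommand{\T}{\mathbf T}
\newcommand{\st}[1]{\vskip 1mm\noindent{\bf #1}\ }
\def\disc{\operatorname{disc}}
\def\ind{\operatorname{ind}}
\def\gr{\operatorname{gr}}
\def\ini{\operatorname{in}}
\def\Tr{\operatorname{Tr}}
\def\t{\theta}
\def\la{\lambda}
\def\om{\omega}
\def\ep{\varepsilon}

\begin{document}
\title[Prime ideal decomposition in logarithmic depth]{Discriminants and prime ideal decomposition\\ in number fields in logarithmic depth}
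\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{number field, prime ideal decomposition, discriminant, index, wild ramification, parallel algorithm, threshold circuit}
\subjclass[2020]{Primary 11Y40; Secondary 11Y16, 11S15, 68W10}

\begin{abstract}
Let $K$ be a number field of degree $n$, given by a monic equation $f(x)$, and let $p$ be a prime number. We compute the $p$-valuations of the discriminant of $K$ and of the index of $f(x)$ in $\lceil\log_p n\rceil$ iterations, however large the index is. Each iteration is a uniform threshold circuit of polynomial size and constant depth. One factorization over a finite field then gives the decomposition of $p$, and a set of complete types for $f(x)$ follows in logarithmic depth. For polynomially bounded $p$, which includes all wildly ramified primes, the whole computation lies in deterministic $\mathrm{NC}^2$.
\end{abstract}

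\maketitle

\section{Introduction}

Let $K$ be the number field generated by a root of a monic irreducible polynomial $f(x)\in\Z[x]$ of degree $n$, and let $p$ be a prime number. Most computations in $K$ depend on two local data: the decomposition of $p$ into prime ideals, and the exponent of $p$ in the discriminant of $K$. The second is equivalent to the $p$-valuation $\ind(f)$ of the index of $f(x)$. Both can be found in polynomial time, up to factorization over finite fields \cite{BL,CG}.

The main theorem of Gu\`ardia, Montes and Nart \cite[\S2]{GMN} obtains these data by constructing a set of \emph{$f$-complete types} that faithfully represents $f(x)$. The number of iterations of their algorithm is bounded by $\ind(f)$, and along a branch each iteration needs the previous one. They report about $2k$ iterations for the quartic $(x^2+x+1)^2-p^{2k+1}$. Later work has lowered the total number of operations. If $\delta$ is the $p$-valuation of $\disc(f)$, Bauch, Nart and Stainsby \cite{BNS} proved the bound $O(n^{2+\epsilon}+n^{1+\epsilon}\delta^{2+\epsilon})$ for small $p$, and Poteaux and Weimann \cite{PW} saved a factor $\delta$ in large residual characteristic. All these bounds are sequential. Fast parallel algorithms for factoring over finite fields are classical \cite{vzG}, but we know of no earlier algorithm for the two problems above that runs in polylogarithmic parallel time, or in polylogarithmic space.

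In this paper we give one. Let $s$ be the length of the input. We use uniform threshold circuits of size polynomial in $s$, and we make no assumption on the ramification. For every prime $p$, written in binary, we compute $\ind(f)$ and the exponent of $p$ in $\disc(K)$ in depth
$$O(1+\log n/\log p)$$
(Theorem \ref{index}). This bound does not involve the index or the size of the coefficients. It is constant for $p\ge n^\epsilon$, so that in this range the problem lies in $\mathrm{TC}^0$ and in logarithmic space. After one factorization over a finite field, we obtain a faithful set of $f$-complete types in depth $O(\log s)$ (Theorem \ref{main}). If $p$ is polynomially bounded, the factorization fits in the same depth. The whole problem solved in \cite[\S2]{GMN} is then solved in $\mathrm{NC}^2$ and in space $O(\log^2s)$. Our circuits are large, and we claim no gain in sequential time.

The algorithm does not refine approximations to the factors of $f(x)$. It computes the maximal orders of a chain of $\lceil\log_pn\rceil$ algebras, attached to smaller and smaller clusters of roots. To pass from one algebra to the next we make a highly ramified base change, after which the new clusters can be separated by integral functions whose differences are almost units. Trace duality then recovers the exact maximal order.

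Several ingredients are borrowed. That a highly ramified base change almost removes the different is Tate's principle \cite{Tate}. Symmetric functions of roots are computed in constant depth as in the work of Andrews and Wigderson \cite{AW}. We also use the language of clusters \cite{DDMM}, Ore's adjoint of an additive polynomial \cite{Ore}, a truncation of the series $a^{1/p}+a^{1/p^2}+\cdots$ that solves an Artin--Schreier equation \cite{Abh}, and Mulmuley's diagonal weights \cite{Mul}.

The paper is organized as follows. In section 2 we set up a calculus of functions on the roots of $f(x)$. In section 3 we reduce one iteration to the separation of clusters, and we separate all of them except certain \emph{twins}, which exist only if $p\le n$. In section 4, the core of the paper, we separate the twins and compute the index. In section 5 we construct the prime ideals and the types. Section 6 contains an outline of the algorithm, an example, and the question that we leave open.

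\section{Functions on sets of roots}
We fix $K$, $f(x)$ and $p$ as above, with $n\ge2$. Let $\ZK$ be the ring of integers of $K$, let $v$ be the valuation of $\Qb$ with $v(p)=1$, and let $X\subset\Qb$ be the set of roots of $f(x)$. We write
$$\delta:=v(\disc(f))=2\ind(f)+v(\disc(K)).$$

\subsection{Circuits and the base field}
The input consists of $p$ and all the coefficients of $f(x)$, in binary, and $s$ is its length. A quantity is \emph{moderate} if its absolute value is $s^{O(1)}$; for a rational number, this refers to its numerator and denominator. Thus $n$ and $\delta$ are moderate, while $p$ need not be.

Our circuits are Boolean, with NOT gates and with AND, OR and majority gates of unbounded fan-in. They have moderate size, and they are constructed in logarithmic space from $n$ and the bit lengths of $p$ and of the coefficients. Constant depth defines the class $\mathrm{TC}^0$. We use the following theorem \cite{HAB}: \emph{the sum and the product of a list of integers, and the division with remainder of two integers, can be computed in constant depth.} Rational numbers are kept as unreduced fractions, from which common powers of $p$ are removed.

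We work over an unramified extension $E=\Q_p(\nu)$, with ring of integers $W=\Z_p[\nu]$ and residue field $\F$. Its degree $d$ is the least one with $p^d>s^{C_0}$. The absolute constant $C_0$ is chosen large enough for Lemma \ref{generic} below, and so that $s^{C_0}>n^2$; this is possible because the sizes of the families and sets that occur in the algorithm have moderate bounds independent of $E$. If $d=1$ we take $\nu=0$. Otherwise $p^d$ is moderate, and a minimal polynomial for $\nu$ in $\Z[x]$ is found by testing all monic polynomials of degree $d$ modulo $p$ in parallel. We fix a set $\Gamma\subset\Z[\nu]$ of $s^{C_0}$ elements of moderate bit size with different residues.

If $p$ is moderate then so is $|\F|$. In this case inverses and $p$-power roots in $\F$ are found by exhaustive search, and inverses modulo $p^N$ by a geometric series.

\subsection{Available functions}
A \emph{tower} is a reduced algebra
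$$R=E[x_1,\dots,x_h]/(g_1,\dots,g_h),$$
where $h$ is bounded by an absolute constant, and $g_i\in\Q(\nu)[x_1,\dots,x_i]$ is monic in $x_i$, of moderate degree and bit size. Let $Z\subset\Qb^{\,h}$ be its set of points. Then $R$ is the algebra of $\operatorname{Gal}(\Qb/E)$-equivariant maps $Z\to\Qb$, and the word \emph{function} always means such a map. A function is \emph{integral} if its values are, and \emph{exact} if its coordinates in the monomial basis lie in $\Q(\nu)$ and have moderate bit size. Inequalities for $v(a)$ are understood at every point.

The discriminant of the monomial basis is a nonzero element of $\Q(\nu)$ of moderate bit size. By Cramer's rule, the least valuation of the values of a function and the least valuation of its coordinates differ by a moderate amount.

\begin{definition}
A function $a$ is \emph{available} if $v(a)$ has a moderate lower bound and, for any moderate $N$, an exact function $\tilde a$ with $v(\tilde a-a)\ge N$ can be computed in constant depth from the data at hand. A subset of $Z$ is available if its indicator function is. Functions on a subset are extended by zero.
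\end{definition}

A product of two sets of points is again the set of points of a tower, so that we may speak of available relations. Families of moderate size are always processed in parallel.

\begin{lemma}\label{calculus}
The following objects are available if the functions, sets and relations used to define them are available.
\begin{itemize}
\item[a)] The sum and the product of a moderate number of functions, and the inverse of a function on a set where its valuation is moderate.
\item[b)] For a function $a$ on $S\subset Z\times Z'$, the elementary symmetric functions of the family $(a(z,z'))_{z':\,(z,z')\in S}$, as functions of $z$. The family may also be indexed by the classes of an equivalence relation on these $z'$, if $a$ is constant on each class.
\item[c)] The set $\{v(a)\ge r\}$, for a moderate $r\in\Q$.
\item[d)] Complements, moderate unions and intersections, projections from $Z\times Z'$ to $Z$, and sets defined by comparing cardinalities of fibres. In particular, we can decide whether a set is empty.
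\end{itemize}
\end{lemma}

\begin{proof}
Consider first exact functions. After clearing denominators, a product of moderately many polynomials in a bounded number of variables is one product of integers, by Kronecker substitution. Division by a monic polynomial reduces to such products, because the inverse of the reversed polynomial is a truncated geometric series. We divide successively by $g_h,\dots,g_1$ and by the minimal polynomial of $\nu$. This gives sums and products.

The trace of $a$ from $R[x]/(g)$ to $R$ is the coefficient of $x^{\deg g-1}$ in the remainder of $ag'$. Hence we can compute the power sums $p_k$ of the family in b); if it is indexed by classes, we weight each point by the inverse of the size of its class. The elementary symmetric functions of a family $(a_i)$ are then read from a truncation of
\begin{equation}\label{newton}
\prod\nolimits_i(1-a_iT)=\sum_{j\ge0}\frac1{j!}\Bigl(-\sum_{k\ge1}p_k\frac{T^k}k\Bigr)^j .
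\end{equation}
With unweighted traces, this formula gives characteristic polynomials over $\Q$, and so inverses, by the Cayley--Hamilton theorem. It also gives resultants and discriminants of monic polynomials. Each of these operations loses a moderate amount of $p$-adic precision, so a) and b) hold for available functions too.

For c) we may assume that $a$ is exact. Let $m$ be the denominator of $r$, and put $D=2m|Z|$ and $b=p^{1-Dr}a^D$. The finite values of $v(a)$ have denominators at most $|Z|$. Hence $v(b)\ge1$ where $v(a)\ge r$, and $v(b)\le-1$ elsewhere. Thus $(1+b^N)^{-1}$ approximates the indicator to precision $N$.

For d), the Boolean operations follow from a). The cardinality of a fibre is a sum of indicators, and two integers in $[0,|Z'|]$ are equal if and only if their difference has valuation at least $|Z'|$.
\end{proof}

In the sequel we use this lemma without further mention. Every condition built from inequalities between valuations, counting, and a bounded number of quantifiers over points or over moderate index sets defines an available set, and we may define functions by cases. We compare two valuations only when one of them is known to be moderate. Equality of two points of a tower is also available, since different points are at moderate distance.

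\begin{lemma}\label{generic}
Let $a_1,\dots,a_m$ be available functions on an available set $Z$, with $m|Z|<|\Gamma|$, and suppose that $\min_iv(a_i(z))$ is moderate for all $z\in Z$. We can find in constant depth $\gamma\in\Gamma$ such that
$$v\Bigl(\sum\nolimits_i\gamma^ia_i(z)\Bigr)=\min\nolimits_iv(a_i(z)),\quad\mbox{ for all }z\in Z.$$
\end{lemma}

\begin{proof}
For each $z$, equality fails only if the residue of $\gamma$ is a root of a certain nonzero polynomial of degree at most $m$. We test all $\gamma$ in parallel.
\end{proof}

We call this sum a \emph{generic combination}. By applying the lemma to the differences $a_i(z)-a_i(z')$ on a set of pairs, we get a combination whose differences have the least possible valuation.

\subsection{Separating families}
Let $Z\to\Omega$ be a projection between available sets, with fibres of at most $N$ points. Let $\sim$ be an available equivalence relation on $Z$ whose classes are contained in the fibres. A \emph{class function} is a function that is constant on each class.

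\begin{definition}
A family of integral functions on $Z$ \emph{$\ep$-separates} the classes if, for all $z\not\sim z'$ in the same fibre, some member $a$ satisfies $v(a(z)-a(z'))\le\ep$.
\end{definition}

\begin{lemma}\label{separate}Let $\ep\ge0$ be moderate.
\begin{itemize}
\item[a)] From an available family that $\ep$-separates the classes we obtain a single available class function that $N\ep$-separates them.
\item[b)] Let $\tau$ be a class function that $\ep$-separates the classes. Assign a number $a(P)\in\Qb$ to each class $P$ in one fibre. Then
$$\min_{0\le i<N}v\Bigl(\sum\nolimits_P\tau(P)^ia(P)\Bigr)\le\min_Pv(a(P))+N\ep .$$
\item[c)] With $\tau$ as in b), every class function $a$ with $v(a)\ge-\mu$ can be written as $\sum_{i<N}a_i\tau^i$, where the $a_i$ are functions on $\Omega$ with $v(a_i)\ge-\mu-N\ep$. They are available if $a$ and $\tau$ are.
\end{itemize}
\end{lemma}

\begin{proof}
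A generic combination $b$ of the family still $\ep$-separates the classes. Put $A_z(T)=\prod_{z''\sim z}(T-b(z''))$. For $z\not\sim z'$ in the same fibre we have $A_z(b(z))=0$ and $v(A_{z'}(b(z)))\le N\ep$. Thus the coefficients of $A_z$ are class functions that $N\ep$-separate the classes, and a second generic combination proves a).

The coefficients $l_{P,i}$ of the Lagrange polynomial $\prod_{P'\ne P}(T-\tau(P'))/(\tau(P)-\tau(P'))$ have valuation at least $-N\ep$. Item b) follows from $a(P)=\sum_il_{P,i}\sum_{P'}\tau(P')^ia(P')$. For c), take $a_i=\sum_Pa(P)l_{P,i}$.
\end{proof}

\section{Maximal orders attached to clusters}

\subsection{Good generators}
Let $Y$ be a partition of $X$ that is stable under $\operatorname{Gal}(\Qb/E)$; we call its members \emph{blocks}. Let $L_Y$ be the algebra of functions on $X$ that are constant on the blocks, and $\OO_Y$ the subring of the integral ones. Then $L_Y$ is a product of local fields, one for each orbit of blocks, and $\OO_Y$ is its maximal order. We denote by $E_B$ the fixed field of the stabilizer of a block $B$, and by $e_B$ its ramification index. For the partition into points, $\OO_Y=\ZK\otimes W$, because $E/\Q_p$ is unramified.

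\begin{definition}
A \emph{generator} for $Y$ is a function $\xi$ with $\OO_Y=W[\xi]$. It is \emph{good} if $\xi(B)-[\xi(B)]$ is a uniformizer of $E_B$ for every block $B$, where $[\,\cdot\,]$ is the Teichm\"uller representative of the residue.
\end{definition}

Generators exist. Indeed, each local factor of $\OO_Y$ has one, and after translations by elements of $\Gamma$ their minimal polynomials are pairwise coprime modulo $p$. If $\xi$ is a generator, exactly $e_B$ blocks give the same residue as $B$. If $e_B>1$, then $\xi(B)-[\xi(B)]$ is automatically a uniformizer, since otherwise $W[\xi(B)]$ would contain none.

Let $g(x)=\prod_{B\in Y}(x-\xi(B))$. For $q>1$ we put $g_q(y)=g(y^q)$, and we denote by $\Omega_q$ the set of its roots. If $q$ is a power of $p$, let $G_q(y)\in\Z[\nu][y]$ be a monic polynomial with $G_q^{\,q}\equiv g_q\pmod p$. It is obtained by taking $q$-th roots of the coefficients of $g$ in $\F$.

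\begin{lemma}\label{radical}
Let $\xi$ be a generator for $Y$, and $q>1$ a power of $p$.
\begin{itemize}
\item[a)] If $\xi$ is good, then $W[y]/(g_q)$ is the ring of all integral functions on $\Omega_q$, and $v(G_q(\om))=1/q$ for all $\om\in\Omega_q$.
\item[b)] The generator $\xi$ is good if and only if $v(\operatorname{Res}(g_p,G_p))=\deg g$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\om^q=\xi(B)$, and let $\om_0$ be the Teichm\"uller representative with $\om_0^q=[\xi(B)]$. Over the unramified ring $W[\om_0]$ we have $G_q(y)\equiv(y-\om_0)^{e_B}A(y)\pmod p$, with $A(\om)$ a unit. Moreover, $\om-\om_0$ is a root of $(T+\om_0)^q-\xi(B)$.

If $\xi(B)-[\xi(B)]$ is a uniformizer, this polynomial is Eisenstein over $E_B$. Then $\om$ generates the ring of integers of $E_B(\om)$ over that of $E_B$, and $v(\om-\om_0)=1/(qe_B)$, so that $v(G_q(\om))=1/q$. This proves a). Otherwise $e_B=1$ and the constant term has valuation at least $2$. For $q=p$ the Newton polygon gives $v(\om-\om_0)>1/p$, and so $v(G_p(\om))>1/p$. Since $g_p$ has $p\deg g$ roots, counted with multiplicity, b) follows.
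\end{proof}

For $Y=\{X\}$ we always take $\xi=p$. In this case a) holds for every integer $q>1$, with $G_q=y$, and we allow any such $q$.

Suppose now that $p\le n$ and that a good generator $\xi$ is available. To prevent the size of the data from growing with the iterations, we store it as follows. The function $g'(\xi)$ generates the different of $\OO_Y$, which divides $f'(\t)$; hence $v(g'(\xi))\le\delta$. We reduce the coefficients of $g$ modulo $p^{2\delta+2}$. By Hensel's lemma the new polynomial has a root in $\xi+p^{\delta+2}\OO_Y$. This root is again a good generator, and we rename it $\xi$. Since $p^\delta\OO_Y\subset W[\t]$, we can also keep an exact function $\tilde\xi=p^{-\delta}A(\t)$ with $v(\tilde\xi-\xi)>\delta$, where $A\in\Z[\nu][x]$ is reduced modulo $p^{2\delta+2}$.

We call $(g,\tilde\xi)$ a \emph{description} of $\OO_Y$. For any $p$, the description for $Y=\{X\}$ is $(x-p,p)$. Given a description and a moderate $q$, the set
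$$X_q:=\{(\om,\t)\in\Omega_q\times X\mid\om^q=\xi(\t)\}$$
is available, because it is defined by $v(\om^q-\tilde\xi(\t))>\delta$. The fibres of $X_q\to\Omega_q$ are copies of the blocks of $Y$.

\subsection{Descent}
The next result turns an approximate separation over $\Omega_q$ into an exact maximal order over $W$.

\begin{proposition}\label{descent}
Suppose that a description of $\OO_Y$ is given, and let $Y'$ be an available partition that refines $Y$. Suppose that an available family on $X_q$ $\ep$-separates the blocks of $Y'$, with $\ep<n^{-3}$. Then a generator for $Y'$ is available. If $p\le n$, a good generator is available.
\end{proposition}

\begin{proof}
By Lemma \ref{separate}a) we have a class function $\tau$ on $X_q$ that $n\ep$-separates the blocks of $Y'$. For $a\in L_{Y'}$ and $0\le i<n$, define a function on $\Omega_q$ by
$$a^{(i)}(\om)=\sum\nolimits_c\tau(\om,c)^ia(c),$$
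where $c$ runs over the blocks of $Y'$ in the fibre of $\om$. If $a$ is integral, so are the $a^{(i)}$. Conversely, if all $a^{(i)}$ are integral, Lemma \ref{separate}b) gives $v(a)\ge-n^2\ep>-1/n$. The values of $v(a)$ have denominators at most $n$, so $a$ is integral.

By Euler's formula, the trace dual of $W[y]/(g_q)$ has the basis $y^k/g_q'(y)$, $0\le k<\deg g_q$. Consider the available elements of $L_{Y'}$
$$\beta_{ik}(\t)=\sum_{\om^q=\xi(\t)}\frac{\om^k\,\tau(\om,\t)^i}{g_q'(\om)}.$$
We have $\Tr_{L_{Y'}/E}(a\beta_{ik})=\sum_\om a^{(i)}(\om)\om^k/g_q'(\om)$. By Lemma \ref{radical}a) and the previous paragraph, $a\in\OO_{Y'}$ if and only if all these traces lie in $W$. Therefore the $\beta_{ik}$ span the inverse different of $\OO_{Y'}$ as a $W$-module. A generic combination $\beta$ of them generates this fractional ideal, and so the quotients $\beta_{ik}/\beta$ span $\OO_{Y'}$ over $W$.

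Let $\xi'$ be a combination of these quotients that is generic for the differences between blocks. For all $c\ne c'$, the number $v(\xi'(c)-\xi'(c'))$ is minimal among all elements of $\OO_{Y'}$. Hence the discriminant of $\xi'$ divides that of a generator, and $\xi'$ is a generator.

Every $\xi'+p\gamma$ with $\gamma\in\Gamma$ is a generator too, and each block prevents at most one of them from being good. If $p\le n$, we select a good one by Lemma \ref{radical}b).
\end{proof}

\subsection{Clusters and twins}\label{sectwins}
A \emph{cluster} is a nonempty intersection of $X$ with a disc of $\Qb$. Let $Y_j$ be the partition of $X$ into the maximal clusters with at most $n_j:=\max(1,n/p^j)$ elements. It is available, since $\t$ and $\t'$ lie in the same block if and only if at most $n_j$ roots $\t''$ satisfy $v(\t-\t'')\ge v(\t-\t')$. Each $Y_{j+1}$ refines $Y_j$. We have $Y_0=\{X\}$, and $Y_J$ is the partition into points for $J=\lceil\log_pn\rceil$.

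Until the end of section 4 we fix $Y=Y_j$, a description of $\OO_Y$, and $Y'=Y_{j+1}$. We denote by $c(\t)$ the block of $Y'$ that contains $\t$.

For $r\in\Q$, let $\gr_r=\{v\ge r\}/\{v>r\}$, where both sets are taken in $\Qb$. The ring $\gr=\bigoplus_r\gr_r$ is a domain of characteristic $p$, and $\gr_0=\overline\F_p$. We write $(a)_r$ for the class of $a$ in $\gr_r$, and $\ini(a)=(a)_{v(a)}$ for the initial form of $a\ne0$.

\begin{definition}
The \emph{signature} of $\t\in X$ is the multiset of the $\ini(\t-\t'')$, for $\t''\in X\setminus c(\t)$. Two roots are \emph{twins} if they lie in the same block of $Y$ and have the same signature.
\end{definition}

This is an available equivalence relation, since multisets are compared by counting. The signature of $\t$ depends only on $c(\t)$, so that a class of twins is a union of blocks of $Y'$.

\begin{lemma}\label{twins}
Let $C$ be a class of twins that contains more than one block of $Y'$. Then all these blocks have the same size, and there are $r\in\Q$ and a finite additive subgroup $V\subset\gr_r$ with the following property: for each $\t\in C$, the map $\t'\mapsto(\t-\t')_r$ induces a bijection between the blocks in $C$ and $V$. In particular, $p\le n$.
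\end{lemma}

\begin{proof}
Take $\t,\t'\in C$ in different blocks, and put $r=v(\t-\t')$. Let $D$ and $D_0$ be the clusters defined by $v(\t''-\t)\ge r$ and by $v(\t''-\t)>r$, respectively. Then $c(\t)\subset D_0$, and $D$ is contained in a block of $Y$. For $\alpha\in D$, let $M_\alpha$ be the multiset of the $(\alpha-\t'')_r$, for $\t''\in D$.

The nonzero part of $M_\t$ is the part of degree $r$ of the signature of $\t$, and the same holds for $\t'$. Both multisets have $|D|$ elements, so $M_\t=M_{\t'}$. On the other hand $M_\t=u+M_{\t'}$, where $u=(\t-\t')_r\ne0$. Hence $0,u,\dots,(p-1)u$ have the same multiplicity in $M_\t$, namely $|D_0|$. It follows that
$$|D_0|\le|D|/p\le n_j/p\le n_{j+1},$$
and $D_0=c(\t)$ by maximality. Thus $D$ is the smallest cluster that properly contains $c(\t)$, and by symmetry the same is true for $c(\t')$. So $D$ and $r$ depend only on $C$. Also $|c(\t')|=|c(\t)|$, this being the multiplicity of $0$.

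Let $V$ be the group of translations of $\gr_r$ that preserve $M_\t$. It does not depend on $\t$, and we have seen that it contains $u$. The map of the statement is therefore well defined, and it is injective on blocks because $D_0=c(\t)$ for every $\t\in C$. Conversely, a nonzero $u\in V$ has multiplicity $|D_0|$ in $M_\t$. The roots $\alpha\in D$ with $(\t-\alpha)_r=u$ form a cluster with $|D_0|$ elements, which is a block of $Y'$ since $|D|>n_{j+1}$. They satisfy $M_\alpha=M_\t$, and $\ini(\alpha-\t'')=\ini(\t-\t'')$ for $\t''\notin D$. Hence they are twins of $\t$.
\end{proof}

We now fix the parameters. If $p\le n$, let $Q$ be the least power of $p$ with $Q\ge8n^3$, and let $q_0$ be the least power of $p$ with $q_0\ge n^7Q$. Then $Q\le n^7$, so that $Q^2$ divides $q_0$. If $p>n$, put $Q=8n^3$ and $q_0=n^7Q$. In both cases $Q$ and $q_0$ are moderate, and we put
$$\eta=1/Q,\qquad\varpi=G_{q_0}(\om).$$
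The function $\varpi$ has valuation $1/q_0$ at every point of $\Omega_{q_0}$. For a function $a$ of moderate valuation, we define $a^\natural=a\,\varpi^{-\lfloor q_0v(a)\rfloor}$. It is available if $a$ is, and $0\le v(a^\natural)<1/q_0$.

\begin{lemma}\label{tame}
There is an available family on $X_{q_0}$ that $(n/q_0)$-separates the classes of twins.
\end{lemma}

\begin{proof}
For $1\le i\le n$ and each rational $r\in[0,\delta]$ with denominator at most $n^2$, take the $i$-th elementary symmetric function of the numbers
$$(\t-\t'')^\natural,\qquad\t''\notin c(\t),\quad v(\t-\t'')=r.$$
Suppose that two roots in the same fibre are not twins. Their signatures differ in some degree $r$, so the corresponding polynomials $\prod(1-\ini(\t-\t'')T)\in\gr[T]$ differ. For some $i$, the $i$-th elementary symmetric functions before normalization thus differ by an element of valuation exactly $ir$. After normalization this valuation is $i(r-\lfloor q_0r\rfloor/q_0)\le n/q_0$.
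\end{proof}

\section{Separation of twins and computation of the index}
In the first three subsections we assume that $p\le n$; in particular $\eta\le1/(8p)$. We fix $h\ge1$ with $p^h\le n$. Let $X^{(h)}$ be the available set of roots whose class of twins has $p^h$ blocks. We shall separate these blocks by means of Kummer equations of degree $p$, one for each character of $V$, all treated at once.

\subsection{Characters}
Let $C\subset X^{(h)}$ be a class of twins, with $r$ and $V$ as in Lemma \ref{twins}. Write the size of its blocks as $p^km$, with $p\nmid m$, and put $\rho=p^kr$. For $\t,\t'\in C$, let $\Delta(\t,\t')$ be the elementary symmetric function of degree $p^k$ of the $\t-\t''$, for $\t''\in c(\t')$. Since $\binom{p^km}{p^k}\equiv m\pmod p$, its class in $\gr_\rho$ is
$$\bar\Delta(\t,\t')=m\,\bigl((\t-\t')_r\bigr)^{p^k}.$$
The map $u\mapsto mu^{p^k}$ is additive and injective. Hence
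\begin{equation}\label{cocycle}
\bar\Delta(\t_1,\t')=\bar\Delta(\t_1,\t)+\bar\Delta(\t,\t'),
\end{equation}
and $\bar\Delta(\t,\cdot)$ identifies the blocks in $C$ with a group $U\subset\gr_\rho$ of order $p^h$, which depends only on $C$.

For $0\le i\le h$, let $\alpha_i(\t)$ be the coefficient of $T^{p^i}$ in $\prod(T-\Delta(\t,\t'))$, where the product has one factor for each block in $C$. Let $\bar\alpha_i$ be its class in degree $(p^h-p^i)\rho$. Since $U$ is a group,
$$\bar A(T):=\prod_{u\in U}(T-u)=\sum_{i=0}^h\bar\alpha_iT^{p^i},\qquad\bar\alpha_0\ne0,\quad\bar\alpha_h=1.$$
Outside $X^{(h)}$ we put $\rho=0$, $\alpha_0=\alpha_h=1$, and $\alpha_i=0$ for the other $i$. The $\alpha_i$ are available functions on $X$. We replace them by exact approximations with the same classes $\bar\alpha_i$, and we define
$$H_\t(\Lambda)=\frac1\Lambda\sum_{i=0}^h(\alpha_i(\t)\Lambda)^{p^{h-i}},\qquad
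\ell_\la(T)=\sum_{0\le k\le i<h}(\alpha_k(\t)\la)^{p^{i-k}}T^{p^i}.$$

\begin{lemma}\label{characters}
The polynomial $H_\t$ has $p^h-1$ roots $\la$. They have valuation $-p^h\rho$, and their initial forms are pairwise different and depend only on the class $C$ of $\t$. For $\t\in X^{(h)}$, the polynomials $\ell_\la$ induce all the nonzero additive maps $\bar\ell_\la\colon U\to\F_p$, and $\bar\ell_\la$ depends only on $C$ and $\ini(\la)$.
\end{lemma}

\begin{proof}
If $v(\Lambda)=-p^h\rho$, every term of $\Lambda H_\t(\Lambda)$ has valuation at least $-p^h\rho$, with equality for $i=0$ and $i=h$. After rescaling, $\Lambda H_\t(\Lambda)$ thus reduces to an additive polynomial of degree $p^h$ with nonzero linear term, determined by the $\bar\alpha_i$. This polynomial is separable, and the first assertions follow.

Put $\bar\la=\ini(\la)$ and $l_i=\sum_{k\le i}(\bar\alpha_k\bar\la)^{p^{i-k}}\in\gr_{-p^i\rho}$. Then $l_0=\bar\alpha_0\bar\la$, $l_i=l_{i-1}^p+\bar\alpha_i\bar\la$ and $l_h=0$. Hence the polynomial $\bar\ell_\la=\sum_{i<h}l_iT^{p^i}$ satisfies
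$$\bar\ell_\la-\bar\ell_\la^{\,p}=\bar\la\bar A.$$
So it maps $U$ additively to $\F_p$. These $p^h-1$ polynomials have degree less than $|U|$, and their linear terms are nonzero and different. Therefore they induce different nonzero maps, and $U$ has no others.
\end{proof}

Let $Z$ be the set of all $z=(\om,\t,\la,\zeta)$ such that $(\om,\t)\in X_{q_0}$, $\t\in X^{(h)}$, $H_\t(\la)=0$, and $\zeta$ is a primitive $p$-th root of unity. It is an available subset of a tower, since $H_\t$ is separable with invertible leading coefficient. The fibres of $Z\to\Omega_{q_0}$ have at most $N:=n^3$ points. We write $z\sim z_1$ if the two points have the same $\om$ and $\zeta$, the roots $\t,\t_1$ are twins, and $\ini(\la)=\ini(\la_1)$. By Lemma \ref{characters}, a class of $\sim$ above $C$ determines one map $\bar\ell\colon U\to\F_p$, and it contains exactly one point above each $\t\in C$.

The family of Lemma \ref{tame}, together with $\la^\natural$ and $(\zeta-1)^\natural$, $(n/q_0)$-separates the classes of $\sim$. Here we use that the initial forms $\ini(\zeta-1)$ are pairwise different. Since $Nn/q_0\le\eta/N$, Lemma \ref{separate}a) gives
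\begin{equation}\label{tau}
\mbox{an available class function $\tau$ on $Z$ that $(\eta/N)$-separates the classes.}
\end{equation}

\subsection{Extraction of roots}
If $q$ is a power of $p$ divisible by $q_0$, we may pull back $Z$ and its functions along the map $\Omega_q\to\Omega_{q_0}$, $\om\mapsto\om^{q/q_0}$. We keep the same notation, and we say that a function has \emph{level} $q$ if it is defined over $\Omega_q$.

\begin{lemma}\label{roots}
Let $a$ be an available class function on $Z$ of moderate level $q$, with $v(a)\ge-\mu$, where $\mu\ge0$ is a moderate multiple of $\eta$. Let $k>1$ be a divisor of $Q$. Then there is an available class function $\sigma$ of level $kq$ such that
$$v(\sigma-a^{1/k})\ge\frac{1-\mu}k-\eta,$$
at every point and for every choice of the $k$-th root.
\end{lemma}

\begin{proof}
Taking $k$-th powers is additive modulo $p$, and $k\eta/N<1$. By (\ref{tau}), the function $\tau^k$ therefore $(k\eta/N)$-separates the classes. Lemma \ref{separate}c) gives
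$$a=\sum\nolimits_{i<N}a_i\tau^{ki},\qquad v(a_i)\ge-\mu-k\eta,$$
with $a_i$ available on $\Omega_q$. Let $\pi$ be the power of $\varpi$ of valuation $\eta+\mu/k$; it exists because $Q^2$ divides $q_0$. By Lemma \ref{radical}a), the integral function $\pi^ka_i$ is a polynomial $A_i(y)$ with coefficients in $W$. Taking $k$-th roots of these coefficients in $\F$, we get $B_i\in\Z[\nu][y]$ with $B_i(y)^k\equiv A_i(y^k)\pmod p$. Thus $B_i$ is an integral function on $\Omega_{kq}$ with $B_i^k\equiv\pi^ka_i\pmod p$.

Put $\sigma=\pi^{-1}\sum_iB_i\tau^i$. Both $\pi\sigma$ and $\pi a^{1/k}$ are integral, and
$$(\pi\sigma-\pi a^{1/k})^k\equiv\sum\nolimits_iB_i^k\tau^{ki}-\pi^ka\equiv0\pmod p.$$
Hence $v(\sigma-a^{1/k})\ge1/k-v(\pi)$.
\end{proof}

\subsection{The Kummer equations}

\begin{proposition}\label{kummer}
There is an available integral function $\Theta$ on $Z$, of level $pQq_0$, such that $v(\Theta(z_1)-\Theta(z))=3\eta$ whenever $z_1\sim z$ and $\bar\ell(\bar\Delta(\t_1,\t))\ne0$.
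\end{proposition}

\begin{proof}
We first construct a Kummer generator. For $z\in Z$ and $0\le k<n$, put
$$b_k(z)=\sum_{\t'\in C}\zeta^{\bar\ell(\bar\Delta(\t,\t'))}\,\t'^{\,k},$$
where $C$ is the class of twins of $\t$. These functions are available, because the exponent is the residue of the integral function $\ell_\la(\Delta(\t,\t'))$. By (\ref{cocycle}),
\begin{equation}\label{eigen}
b_k(z_1)=\zeta^{\bar\ell(\bar\Delta(\t_1,\t))}\,b_k(z),\quad\mbox{ for }z_1\sim z.
\end{equation}
Combining the $b_k(z)$ with the coefficients of $f(x)/(x-\t)$, which are integral, we get $f'(\t)$. Hence $v(b_k(z))\le\delta$ for some $k$. The least such $k$ is constant on each class, and we put $b=b_k^\natural$ for this $k$. Then $b$ satisfies (\ref{eigen}), $0\le v(b)<\eta$, and $b^p$ is a class function.

Next we pass to an equation of Artin--Schreier shape. Lemma \ref{roots}, applied to $b^p$, gives a class function $\sigma$ of level $pq_0$ with $v(\sigma-b)\ge1/p-\eta>\eta$. In particular $v(\sigma)=v(b)$. Put
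$$t=\frac{b/\sigma-1}{\zeta-1},\qquad a=\frac{b^p/\sigma^p-1}{(\zeta-1)^p},\qquad\kappa=\frac1{p(p-1)}+2\eta<1.$$
Then $a$ is a class function and $v(t)\ge-\kappa$. By (\ref{eigen}), the difference $t(z_1)-t(z)$ is a unit for all pairs $z,z_1$ as in the statement. Expanding $(1+(\zeta-1)t)^p$, we find
$$a-(t^p-t)=\Bigl(\frac p{(\zeta-1)^{p-1}}+1\Bigr)t+\sum_{i=2}^{p-1}\binom pi(\zeta-1)^{i-p}\,t^i.$$
We have $p/(\zeta-1)^{p-1}\equiv-1$ modulo $\zeta-1$, so that the first term has valuation at least $1/p-2\eta>0$. The other terms occur only for $p\ge3$, and their valuations are at least
$$\frac{i-1}{p-1}-i\kappa\ \ge\ i\Bigl(\frac{p-2}{2p(p-1)}-2\eta\Bigr)\ \ge\ i\Bigl(\frac1{4p}-2\eta\Bigr)\ \ge\ 0.$$
Therefore, with $\mu:=1+2p\eta\ge p\kappa$, we have
\begin{equation}\label{AS}
v(a-t^p+t)\ge0,\qquad v(a)\ge-\mu.
\end{equation}

Finally we remove almost all the pole of $t$. Write $Q=p^m$. For all $1\le i\le m$ in parallel, Lemma \ref{roots} gives a class function $\sigma_i$, of level dividing $pQq_0$, with
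$$v(\sigma_i-a^{1/p^i})\ge(1-\mu)/p^i-\eta\ge-3\eta.$$
We claim that $v(t-\sigma_1-\cdots-\sigma_m)\ge-3\eta$. To check this at a given point, choose numbers $t_0=t,t_1,\dots,t_m\in\Qb$ with $t_i^p=t_{i-1}$. Let $k=p^i$, and let $\pi\in\Qb$ have valuation $\mu/k$. Then $\pi a^{1/k}$, $\pi t_{i-1}$ and $\pi t_i$ are integral. By (\ref{AS}), and because $\mu\ge1$,
$$\bigl(\pi(a^{1/k}-t_{i-1}+t_i)\bigr)^k\equiv\pi^k(a-t^p+t)\equiv0\pmod p.$$
Hence $v(a^{1/k}-t_{i-1}+t_i)\ge(1-\mu)/k\ge-2\eta$, and so $v(\sigma_i-t_{i-1}+t_i)\ge-3\eta$. Summing over $i$, we see that $t-\sum_i\sigma_i-t_m$ has valuation at least $-3\eta$. Since $v(t_m)\ge-\kappa/Q\ge-\eta$, the claim follows.

We take $\Theta=\varpi^{3\eta q_0}(t-\sigma_1-\cdots-\sigma_m)$. It is integral, and the $\sigma_i$ cancel in $\Theta(z_1)-\Theta(z)$ because they are class functions.
\end{proof}

\begin{corollary}\label{wild}
Let $q=pQq_0$. There is an available family of integral functions $\Theta_i$ on $X_q$ such that
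$$\min\nolimits_iv(\Theta_i(\om,\t_1)-\Theta_i(\om,\t))\le4\eta,$$
whenever $\t,\t_1\in X^{(h)}$ are twins in the fibre of $\om$ and $c(\t)\ne c(\t_1)$.
\end{corollary}

\begin{proof}
For $0\le i<N$, let $\Theta_i(\om,\t)$ be the sum of $\tau^i\Theta$ over the points of $Z$ above $(\om,\t)$. Let $C$ be the class of twins that contains $\t$ and $\t_1$. Each class $P$ of $\sim$ above $\om$ and $C$ contains one point $z$ above $\t$ and one point $z_1$ above $\t_1$. Put $a(P)=\Theta(z_1)-\Theta(z)$, and put $a(P)=0$ for the other classes above $\om$. Then
$$\Theta_i(\om,\t_1)-\Theta_i(\om,\t)=\sum\nolimits_P\tau(P)^ia(P).$$
Since $\bar\Delta(\t_1,\t)\ne0$, Lemma \ref{characters} provides a class $P$ whose map $\bar\ell$ does not vanish on it. For this class $v(a(P))=3\eta$. We conclude by (\ref{tau}) and Lemma \ref{separate}b).
\end{proof}

\subsection{The discriminant and the index}
We now allow any prime $p$ again.

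\begin{theorem}\label{index}
There are uniform threshold circuits of polynomial size and depth $O(1+\log n/\log p)$ that compute, from $f(x)$ and any prime $p$:
\begin{itemize}
\item[a)] the integers $v(\disc(K))$ and $\ind(f)$;
\item[b)] for each $e$, the sum of the residual degrees of the prime ideals above $p$ with ramification index $e$;
\item[c)] to any moderate precision, an element $\xi$ with $\ZK\otimes W=W[\xi]$, and its characteristic polynomial $g(x)\in W[x]$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that a description of $\OO_{Y_j}$ is given. If $p>n$, the classes of twins are the blocks of $Y_{j+1}$, by Lemma \ref{twins}, and we take the family of Lemma \ref{tame}. If $p\le n$, we add the families of Corollary \ref{wild}, for all $h$ in parallel. In both cases we have an available family that $4\eta$-separates the blocks of $Y_{j+1}$, and $4\eta<n^{-3}$. Proposition \ref{descent} gives a generator for $Y_{j+1}$.

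This iteration nests a bounded number of the operations of section 2, so it has constant depth. If $p>n$ there is only one iteration. If $p\le n$ the generator is good, and we replace it by a description, whose size has a moderate bound independent of $j$. After $J=\lceil\log_pn\rceil$ iterations we obtain c).

Since $E/\Q_p$ is unramified, $v(\disc(K))=v(\disc(g))$, and $\ind(f)=(\delta-v(\disc(g)))/2$. The ramification index of $\Q_p(\t)$ is the number of roots $\t'$ with $v(\xi(\t)-\xi(\t'))>0$. The sum in b) is the number of roots with ramification index $e$, divided by $e$.
\end{proof}

\section{Prime ideals and complete types}
We keep $\xi$ and $g(x)$ from Theorem \ref{index}. Let
\begin{equation}\label{modp}
g(x)\equiv g_1(x)^{a_1}\cdots g_k(x)^{a_k}\pmod p
\end{equation}
be the factorization of $g$ over $\F$, where now the $g_i\in\Z[\nu][x]$ denote monic lifts of the irreducible factors. By the theorem of Dedekind and Kummer, the Galois orbits of $X$ over $E$ are the sets
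$$S_i=\{\t\in X\mid v(g_i(\xi(\t)))>0\}.$$
The ramification index on $S_i$ is $a_i$, and $g_i(\xi)$ is a uniformizer there if $a_i>1$.

\subsection{The decomposition of $p$}

\begin{proposition}\label{finite}
If $p$ is moderate, the factorization (\ref{modp}) can be computed in depth $O(\log n)$.
\end{proposition}

\begin{proof}
Consider the available relation on $X$ that holds for $(\t,\t')$ if $\xi(\t')$ has the same residue as $\xi(\t)$ or as $\xi(\t)^{|\F|}$. Square this relation $\lceil\log_2n\rceil$ times. After each step we keep only an approximation of its indicator to precision $1$, with reduced coefficients; by Lemma \ref{calculus}c) this is enough to recover it. The result is the relation of lying in the same $S_i$.

The function $\xi$ $0$-separates the $S_i$. Lemma \ref{separate}a) gives a function that is constant on each $S_i$, hence with values in $W$, and has different residues on different $S_i$. Running through $\F$, we list the sets $S_i$. For each of them we count $a_i$ as in Theorem \ref{index}, and we compute $\prod_{\t\in S_i}(x-\xi(\t))\equiv g_i^{a_i}\pmod p$. Write $a_i=p^bm$, with $p\nmid m$. We extract the $m$-th root by applying the binomial series to the reversed polynomial, and then the $p^b$-th root coefficient by coefficient.
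\end{proof}

\begin{proposition}\label{factors}
Given (\ref{modp}), we can compute in constant depth the irreducible factors $F_\p$ of $f(x)$ in $\Z_p[x]$, to any moderate precision, together with $e(\p/p)$ and $f(\p/p)$ for each prime ideal $\p$ above $p$.
\end{proposition}

\begin{proof}
The indicator of $S_i$ is an idempotent of $K\otimes E$. Its trace to $K\otimes\Q_p$ is the idempotent of a prime ideal $\p$, multiplied by an integer between $1$ and $d$. Hence the set $X_\p$ of roots of $F_\p$ is available. We discard repetitions. Then $F_\p=\prod_{\t\in X_\p}(x-\t)$, $e(\p/p)=a_i$ and $f(\p/p)=|X_\p|/a_i$.
\end{proof}

\subsection{Optimal representatives}
Fix $\p$, write $F=F_\p$ and $e=e(\p/p)$, and let $\t\in X_\p$. For $1\le m<\deg F$, let $w_m$ be the maximum of $v(\phi(\t))$ over the monic $\phi\in\Q_p[x]$ of degree $m$. If $\phi$ has non-integral roots, the factor that collects them has negative valuation at $\t$, and replacing it by a power of $x$ gives a better polynomial. If $\phi\in\Z_p[x]$, then $v(\phi(\t))<\delta+1$, because $p^\delta$ multiplies the integers of $\Q_p(\t)$ into $\Z_p[\t]$. Hence the maximum exists, it is attained only in $\Z_p[x]$, and $0\le w_m<\delta+1$.

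Now that the maximal order is known, these maxima can be found for all degrees independently.

\begin{proposition}\label{optimal}
Given (\ref{modp}), we can compute in depth $O(\log s)$, for all $\p$ and $m$, the number $w_m$ and a monic polynomial in $\Z_{(p)}[x]$ of degree $m$ that attains it.
\end{proposition}

\begin{proof}
Put $\pi=p$ if $e=1$, and $\pi=\prod_ig_i(\xi)$ otherwise, so that $v(\pi)=1/e$ on $X_\p$. Fix an integer $0\le k<e(\delta+1)$. Consider the functions $\pi^{-k}\t^j$ on $X_\p$, extended by zero, and their coordinates in the basis $1,\xi,\dots,\xi^{n-1}$, which we get by interpolation. Those for $j<m$ form an $n\times m$ matrix $A$ of rank $m$, and those for $j=m$ form a column $b$. For $c\in E^m$, the polynomial $x^m+\sum_jc_jx^j$ has valuation at least $k/e$ on $X_\p$ if and only if $Ac+b$ is integral.

Interpolation on $X_\p$ shows that $A$ has a left inverse whose entries have valuations with a moderate lower bound. So the same kind of bound holds for all solutions $c$, and we may replace $A$ and $b$ by approximations over $\Q(\nu)$, of moderate precision, without changing the rank or the set of solutions.

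For $\gamma\in\Gamma$, put $D=\operatorname{diag}(1,\gamma,\dots,\gamma^{n-1})$. If $A^{\mathsf T}DA$ is invertible, put
$$c_\gamma=-(A^{\mathsf T}DA)^{-1}A^{\mathsf T}Db.$$
We claim that, if there is a solution $c$, then some $c_\gamma$ is a solution. Write $A=A_0A_1$, where $A_1\in\operatorname{GL}_m(E)$, and $A_0$ is integral and has rank $m$ modulo $p$. By the Cauchy--Binet formula,
$$\det(A_0^{\mathsf T}DA_0)=\sum\nolimits_I\det(A_{0,I})^2\,\gamma^{\sum_{i\in I}i},$$
where $I\subset\{0,\dots,n-1\}$ runs over the sets of $m$ rows. Among the sets of rows that are independent modulo $p$, the one chosen greedily is the only one with least sum. Thus this polynomial in $\gamma$, of degree less than $n^2$, is nonzero modulo $p$, and it takes a unit value at some $\gamma\in\Gamma$. For this $\gamma$ the matrix
$$\Pi=A(A^{\mathsf T}DA)^{-1}A^{\mathsf T}D=A_0(A_0^{\mathsf T}DA_0)^{-1}A_0^{\mathsf T}D$$
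is integral, and so is $Ac_\gamma+b=(1-\Pi)b=(1-\Pi)(Ac+b)$. This proves the claim.

Expand the polynomial given by $c_\gamma$ in the basis $1,\nu,\dots,\nu^{d-1}$, and keep the coefficient of $1$. It is a monic polynomial in $\Q[x]$ of degree $m$. If $c_\gamma$ is a solution, this polynomial still has valuation at least $k/e$ at $\t$, because $\p^k\otimes W=\bigoplus_i(\p^k\otimes\Z_p)\nu^i$. We compute these candidates for all $k$ and $\gamma$, and we select one of largest valuation at $\t$. Taking $k=ew_m$ shows that it attains $w_m$.

Only the matrix inversions need more than constant depth. We follow Csanky \cite{Csa}: the powers of a matrix take $O(\log n)$ rounds of products, their traces give the characteristic polynomial by (\ref{newton}), and this gives the inverse.
\end{proof}

\subsection{Construction of the types}
We use the terminology of \cite[\S2.1]{GMN} and \cite{HN}. A type of order $r$ is a sequence $\ty=(\phi_1;\la_1,\phi_2;\dots;\la_r,\psi_r)$, which determines Newton polygons $N_i$ and residual polynomials $R_i$. It is $f$-complete if $\psi_r$ divides $R_r(f)$ exactly once, and then it singles out an irreducible factor $f_\ty$ of $f(x)$ in $\Z_p[x]$. A set of such types faithfully represents $f(x)$ if the product of the $f_\ty$ is $f(x)$. We record a type by its extension $(\phi_1;\la_1,\phi_2;\dots;\la_r,\phi_{r+1})$, where $\phi_{r+1}$ is a representative. Each $\psi_i$ is then the monic multiple of $R_i(\phi_{i+1})$.

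We need the following description of types by Okutsu frames; see \cite[Thm.~3.5, Lem.~3.4]{Ok} and, for this formulation, \cite[\S1]{BNS}.

\begin{theorem}[\cite{Ok,BNS}]\label{frames}
Let $F\in\Z_p[x]$ be monic and irreducible, with a root $\t$. Let $\phi_1,\dots,\phi_{r+1}\in\Z_p[x]$ be monic, of degrees $m_1<\dots<m_{r+1}=\deg F$, with $\phi_{r+1}\ne F$. Put $\phi_0=1$ and $m_0=1$. Suppose that the numbers $v(\phi_i(\t))/m_i$, $0\le i\le r+1$, increase strictly, and that $v(\phi(\t))/\deg\phi\le v(\phi_i(\t))/m_i$ for every monic $\phi\in\Z_p[x]$ with $m_i\le\deg\phi<m_{i+1}$. Then $\phi_1,\dots,\phi_{r+1}$ are the polynomials of an $F$-complete type of order $r+1$. Its slopes $\la_i=-h_i/e_i$, in lowest terms, are given by
\begin{equation}\label{slopes}
|\la_i|=e_1\cdots e_{i-1}\Bigl(v(\phi_i(\t))-\frac{m_i}{m_{i-1}}v(\phi_{i-1}(\t))\Bigr).
\end{equation}
\end{theorem}

We can now prove our main result.

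\begin{theorem}\label{main}
Let $K$ be a number field, given by a monic irreducible polynomial $f(x)\in\Z[x]$, and let $p$ be a prime number. Consider the following data: a set $\T$ of $f$-complete types that faithfully represents $f(x)$, with one type for each prime ideal above $p$; the ramification index and the residual degree of each of these ideals; and $\ind(f)$.
\begin{itemize}
\item[a)] If $p$ is polynomially bounded in the length $s$ of the input, these data are computed by uniform threshold circuits of polynomial size and depth $O(\log s)$.
\item[b)] For arbitrary $p$, the same holds with one call to a routine that factors a polynomial of degree $n$ over a finite field of characteristic $p$. In this case, elements of $\Z_p$ and $\F_p$ are written as fractions with denominators prime to $p$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{index} and Propositions \ref{finite} and \ref{factors}, it only remains to construct the types. We treat all factors $F=F_\p$ in parallel.

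Let $m_1<\dots<m_r$ be the degrees $m<\deg F$ for which $w_m/m$ is positive and larger than $w_{m'}/m'$ for all $m'<m$. Let $\phi_i$ be the polynomial of degree $m_i$ given by Proposition \ref{optimal}. In case a) we reduce it modulo $p^{\delta+1}$, which gives integer coefficients and does not change its valuation at $\t$. Put $N=n(\delta+1)$, choose a monic $\phi_{r+2}\equiv F\pmod{p^{N+1}}$, and put $\phi_{r+1}=\phi_{r+2}+p^N$. Then $v(\phi_{r+1}(\t))=N$, and $N/\deg F\ge\delta+1>w_m/m$ for all $m$.

Theorem \ref{frames} gives an $F$-complete type $\ty_\p$ of order $r+1$. Since $m_i$ divides $m_{i+1}$, we have $r\le\log_2n$, and the slopes are computed from (\ref{slopes}) within the stated depth. The $\phi_{r+1}$-adic expansions of $\phi_{r+2}$ and of $F$ are
$$\phi_{r+1}-p^N,\qquad\phi_{r+1}-p^N(1+pA(x)),$$
with $A\in\Z_p[x]$ of degree less than $\deg F$. So the two polynomials have the same polygon and the same residual polynomial in order $r+1$, and $\phi_{r+2}$ is a representative of $\ty_\p$.

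Let $F_1\ne F$ be another irreducible factor of $f(x)$, with a root $\t'$. If $\ty_\p$ divided $F_1$, the Theorem of the polygon \cite[Thm.~3.1]{HN} would give $v(\phi_{r+1}(\t'))=v(\phi_{r+1}(\t))=N$. But $v(F(\t'))\le\delta<N$, so that $v(\phi_{r+1}(\t'))=v(F(\t'))<N$. The exponent with which a type divides a polynomial is additive. Hence $\ty_\p$ is $f$-complete and $f_{\ty_\p}=F$, and the set $\T=\{\ty_\p\}$ faithfully represents $f(x)$.
\end{proof}

\section{Computational issues}

\subsection{Outline of the algorithm}
The input is $f(x)$ and $p$.

\st{1} Construct $E$, and take $(x-p,p)$ as the description of $\OO_{Y_0}$.

\vskip2mm\noindent{\bf MAIN LOOP.} FOR $j=0,\dots,\lceil\log_pn\rceil-1$ do steps 2 to 5.

\st{2} Compute $Y_{j+1}$ and the classes of twins.

\st{3} Separate the classes of twins (Lemma \ref{tame}).

\st{4} If $p\le n$, separate the blocks inside each class (Corollary \ref{wild}).

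\st{5} Compute a generator for $Y_{j+1}$ (Proposition \ref{descent}). If another iteration follows, store a description.

\vskip2mm\noindent{\bf OUTPUT.}

\st{6} Read $v(\disc(K))$ and $\ind(f)$ from the discriminant of $g(x)$.

\st{7} Factor $g(x)$ modulo $p$, and list the prime ideals (Propositions \ref{finite} and \ref{factors}).

\st{8} Compute the optimal representatives and the types (Theorem \ref{main}).

\subsection{An example}
Take $f(x)=x^2+1$ and $p=2$. There is one iteration, and the two roots are twins. In the proof of Proposition \ref{kummer} we find $b_1=2\t$ and $b=\t$. We may take $\sigma=1$, so that $t=(1-\t)/2$ and $a=-1/2$, and then $\sigma_i=2^{-1/2^i}$. Thus
$$\Theta=2^{3/Q}\Bigl(\frac{1-\t}2-2^{-1/2}-2^{-1/4}-\cdots-2^{-1/Q}\Bigr).$$
The expression in parentheses has valuation $-1/(2Q)$, whereas $v(t)=-1/2$, and its values at the two roots differ by a unit. For $\alpha\in\Z_2[\t]$, the coefficient of $2^{1/2+3/Q}$ in the sum of $\Theta\alpha$ over the two roots is $-\Tr(\alpha)/2$. In this way the descent finds the generator $1/2$ of the inverse different, in agreement with $v(\disc(K))=2$.

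\subsection{Some remarks on the complexity}
A uniform threshold circuit of polynomial size and depth $D$ can be simulated with bounded fan-in in depth $O(D\log s)$, and hence in space $O(D\log s)$ \cite{Bor}. Theorems \ref{index} and \ref{main} therefore have the following consequence.

\begin{corollary}
For all $p$, the integers $\ind(f)$ and $v(\disc(K))$ can be computed in $\mathrm{NC}^2$, and in space $O((1+\log_pn)\log s)$. For any fixed $\epsilon>0$ and $p\ge n^\epsilon$, they can be computed in $\mathrm{TC}^0$ and in logarithmic space. For polynomially bounded $p$, all the data of Theorem \ref{main} can be computed in $\mathrm{NC}^2$ and in space $O(\log^2s)$.
\end{corollary}

The factorization in Theorem \ref{main}b) cannot be avoided: if $p\nmid\disc(f)$, the polynomials $\phi_1$ of the types are the irreducible factors of $f(x)$ modulo $p$.

The majority gates cannot be avoided either, even for $n=2$. Given bits $x_1,\dots,x_m$ and $0\le k\le m$, take an odd prime $p>m$ of size $O(m)$, and put $a=p-k+\sum_ix_i2^{2(p-1)i}$. Each binary digit of $pa$ is a constant or one of the $x_i$. The polynomial $x^2+pa$ has positive $p$-index if and only if $p\mid a$, that is, if and only if $\sum_ix_i=k$. Thus, in the range $p\ge n^\epsilon$, computing the index is complete for $\mathrm{TC}^0$ under constant-depth Turing reductions.

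We do not know whether the index can be computed in constant depth for a fixed prime, such as $p=2$, and unbounded degree. Our iterations depend on one another because Lemma \ref{roots} and Proposition \ref{descent} use the maximal order found in the previous iteration. We have not found a way to remove this dependence, and for fixed $p$ the depth that we prove is $O(\log n)$.

\end{document}
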